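\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qnew}{{Q\text{-}{\rm new}}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\m}{{\sf m}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ta}{{\rm Ta}_p}
\newcommand{\Sel}{{\rm Sel}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Deformation rings, Hecke rings and\\ exact pairs of zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Wiles [W] and Taylor--Wiles [TW] identified certain deformation rings of an
irreducible, modular, semistable representation
$$\rhobar:G_\Q\rightarrow GL_2(k)$$
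with Hecke rings. Here $k$ is a finite field, of characteristic $p>5$ in this
article, and we write $W=W(k)$. The main theorem of Khare [K, Theorem 2] is such an
isomorphism $R_Q\simeq\T_Q$ of complete intersections. In it $Q$ is one of
Ramakrishna's auxiliary sets of primes, for which the $Q$-new quotient of $R_Q$ is
$W$. The proofs known to us follow one of two routes.

\begin{enumerate}
\item One treats the minimal level first, and then raises the level by Ihara's lemma
and Wiles's numerical criterion. The minimal level is handled by patching ([TW], [D])
or, more economically, by Brochard's proof of de Smit's conjecture [Br]. Either way one
adds primes that are $1$ mod $p$, with $\Gamma_1$-level structure, and proves freeness
over the diamond operators.
\item One treats the $Q$-new quotient first, by the level raising theorem of [DT], and
then removes the newness conditions by the numerical criterion. In [K] the necessary
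$\eta$-invariant is computed along a chain of Shimura curves, following [RT]. The
variants in [K, Section 4] and [FKR] construct congruences mod $p^n$ instead.
\end{enumerate}

We give a proof in one step, which uses only the curves $X_0(L)$ with $L$ squarefree.
Each $q\in Q$ provides two elements of $R_Q$: the monodromy $x_q$, and the element
$y_q$ which at level prime to $q$ is $T_q\mp(q+1)$. Their product is zero. Killing
$x_q$ removes $q$ from the level, and killing $y_q$ imposes newness at $q$. Ihara's
lemma and the Eisenstein property of component groups say that
$$\cdots\rightarrow M\xrightarrow{\ x_q\ }M\xrightarrow{\ y_q\ }M\xrightarrow{\ x_q\ }M
\rightarrow\cdots$$
is exact, where $M$ is a suitable summand of the Tate module of the modular Jacobian.
This remains true after killing some of the other $x$'s, because the quotient is the
same kind of module at a lower level. The main observation (Lemma \ref{swap}) is that
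\emph{it then remains true after killing some of the other $y$'s, for formal reasons}.
So the new quotients, which led to Shimura curves in [K], need no geometry of their
own. Since the $y_q$ cut $R_Q$ down to $W$, Nakayama's lemma now shows that $M$ is free
over $R_Q$ and that $R_Q$ is a complete intersection.

There is no patching, numerical criterion, $\eta$-invariant, diamond operator,
quaternion algebra or multiplicity one theorem in the argument, and [DT] is not used.
All of the commutative algebra is proved in Section 3.1. Apart from the standard facts
that set up the map $R_Q\rightarrow\T_Q$, the proof of Khare's theorem quotes only the
two results named above. The first is needed in route 1 as well, and the second is
already part of Ribet's level lowering theorem. With the Galois cohomology of Section 4
we obtain the isomorphism for every finite set of special primes, auxiliary or not. This
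includes the minimal case, which in [K] is left to an appendix by B\"ockle.

Several of the ideas have earlier sources. Starting from the $Q$-new quotient is Khare's
idea, and a remark in [K] credits Taylor with a monodromy argument for dropping one prime
at a time. Section 4 is Ramakrishna's method [R], in the form given to it in [T] and
[KR]. The relation between Ihara's lemma and flatness over a local deformation ring is
exploited, for patched modules, by Manning and Shotton [MS]. Exact pairs of zero divisors
are studied in [HS] and, on modules, in [DG]. Lemma \ref{lift} below appears in Boyer's
preprint [Bo], where it serves to lift freeness from the minimal quotient of a deformation
ring to the whole ring. What we believe to be new is the use of Lemma \ref{swap} to start
from the $Q$-new quotient instead, so that no case of $R=\T$ has to be known in advance.

\section{Deformation rings and Hecke rings}

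Let $\varepsilon$ be the $p$-adic cyclotomic character and $\omega$ its reduction. Our
hypotheses are those of [K]. The representation $\rhobar$ is continuous and irreducible,
$p>5$, and:
\begin{itemize}
\item $\rhobar$ is modular and $\det\rhobar=\omega$;
\item at each ramified prime $\ell\neq p$, the restriction $\rhobar|_{G_\ell}$ is an
extension of an unramified character $\chi$ by $\omega\chi^{-1}$;
\item $\rhobar|_{G_p}$ is finite, or else is an extension of the same shape.
\end{itemize}
Being odd, $\rhobar$ is absolutely irreducible. Let $S$ be its set of ramified primes,
which contains $p$. Let $N$ be the product of the primes in $S$, with $p$ omitted if
$\rhobar$ is finite at $p$. Frobenius elements are arithmetic.

\begin{definition}
A prime $q\notin S$ is {\bf special} if $q\not\equiv\pm1\bmod p$ and
$\tr\rhobar(\Frob_q)=s_q(q+1)$ for a sign $s_q=\pm1$.
\end{definition}

The sign is unique. Throughout, $Q$ is a finite set of special primes, possibly empty.

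\subsection{Deformation rings}

Consider the deformations $\rho$ of $\rhobar$ to complete Noetherian local $W$-algebras
with residue field $k$ such that:
\begin{itemize}
\item $\det\rho=\varepsilon$, and $\rho$ is unramified outside $S\cup Q$;
\item $\rho|_{I_\ell}\simeq\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$
for $\ell\in S\setminus\{p\}$;
\item $\rho$ is finite at $p$ if $\rhobar$ is, and otherwise
$\rho|_{I_p}\simeq\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$.
\end{itemize}
There is a universal one, $\rho_Q:G_\Q\rightarrow GL_2(R_Q)$ (see [DDT, Section 2.7]).
The quotient $R_Q^\Qnew$ classifies those which, on $G_q$ for each $q\in Q$, are twists of
$\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$ by an unramified
character of order at most 2.

For $q\in Q$ choose a Frobenius lift $\sigma_q\in G_q$ and a lift $\tau_q\in I_q$ of a
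generator of tame inertia. Put
$$y_q=\tr\rho_Q(\sigma_q)-s_q(q+1).$$
The following local computation is well known.

\begin{prop}\label{local}
In a suitable basis, depending on $q$,
$$\rho_Q(\sigma_q)=s_q\begin{pmatrix}qu^{-1}&0\\0&u\end{pmatrix},\qquad
\rho_Q(\tau_q)=\begin{pmatrix}1&x_q\\0&1\end{pmatrix},$$
where $u-1$, $x_q$ and $y_q$ lie in the maximal ideal $\mathfrak n$ of $R_Q$. Moreover
$$x_qy_q=0,\qquad R_Q/(x_q)=R_{Q\setminus\{q\}},\qquad R_Q/(y_q:q\in Q)=R_Q^\Qnew.$$
\end{prop}

\begin{proof}
The residual eigenvalues $s_qq$ and $s_q$ of $\sigma_q$ are distinct, so Hensel's lemma
gives the first formula. The group $\rho_Q(I_q)$ is pro-$p$, so $\rho_Q$ is tame at $q$.
Writing $\rho_Q(\tau_q)=1+X$, we therefore have
$$\rho_Q(\sigma_q)\,X\,\rho_Q(\sigma_q)^{-1}=(1+X)^q-1.$$
The entries of $X$ lie in $\mathfrak n$. Let $I$ be the ideal $(X_{11},X_{22},X_{21})$. The
entries of $X^2$ lie in $\mathfrak nI$, so the right side is $qX$ modulo $\mathfrak nI$.
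Hence $(q-1)X_{11}$, $(q-1)X_{22}$ and $(q-q^{-1}u^2)X_{21}$ lie in $\mathfrak nI$. As
$q^2\not\equiv1\bmod p$, this gives $I=\mathfrak nI$, so $I=0$.

With $x_q=X_{12}$ the relation now reads $qu^{-2}x_q=qx_q$, that is, $(u-1)x_q=0$. Also
$y_q=s_qu^{-1}(u-q)(u-1)$ is a unit multiple of $u-1$, so $x_qy_q=0$. A specialisation of
$\rho_Q$ is unramified at $q$ exactly when it kills $x_q$. If it kills $y_q$ then $u=1$,
and it has the shape required for $R_Q^\Qnew$ at $q$. Conversely, that shape gives
$\sigma_q$ the trace $\pm(q+1)$, and reduction shows that the sign is $s_q$.
\end{proof}

\subsection{Hecke rings}

Let $J_Q=J_0(N\prod_{q\in Q}q)$. The operators $T_r$, for primes $r\notin S\cup Q$, act on
$\Ta(J_Q)\otimes_{\Z_p}W$. In the polynomial ring over $W$ on these $T_r$, let $\m$ be the
kernel of the map to $k$ given by $T_r\mapsto\tr\rhobar(\Frob_r)$. Put
$$H_Q=(\Ta(J_Q)\otimes_{\Z_p}W)_\m,$$
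and let $\T_Q$ be the $W$-algebra of endomorphisms of $H_Q$ generated by the $T_r$. We use
the following standard facts.

\begin{itemize}
\item $H_\emptyset\neq0$. This is Ribet's level lowering theorem ([Ri], [Ri1]; see [DDT,
Theorem 3.15]).
\item $H_Q\otimes_W\overline\Q_p$ is a direct sum of copies of the representations
$\rho_f$. Here $f$ runs through the weight 2 newforms of trivial character, and of level
$N_f$ dividing that of $J_Q$, such that $\rho_f$ lifts $\rhobar$. The $\rho_f$ are
irreducible and pairwise non-isomorphic. A prime $r\neq p$ ramifies in $\rho_f$ if and only
if $r\mid N_f$. If $r$ is prime to $p$ and to the level of $J_Q$, then $T_r$ acts on
$\rho_f$ as $\tr\rho_f(\Frob_r)$. (See [DDT, Section 1.7 and Theorem 3.1].)
\item There is a surjection of $W$-algebras $R_Q\rightarrow\T_Q$ sending
$\tr\rho_Q(\Frob_r)$ to $T_r$ ([Ca]; see [DDT, Lemma 3.27]).
\end{itemize}

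For $\alpha\subset Q$ we let $R_Q$ act on $H_\alpha$ through
$R_Q\rightarrow R_\alpha\rightarrow\T_\alpha$. On a summand $\rho_f$ it acts through the
homomorphism $R_Q\rightarrow\overline\Q_p$ that specialises $\rho_Q$ to $\rho_f$. As
$H_\alpha$ is torsion-free, the next three statements can be checked on these summands.

\begin{itemize}
\item[(a)] For $q\in Q$, the element $x_q$ acts on $\rho_f$ by a scalar, which is zero
exactly when $q\nmid N_f$. If $q\notin\alpha$, then $y_q$ acts on $H_\alpha$ as
$T_q-s_q(q+1)$.
\item[(b)] For $\alpha,\beta\subset Q$, a homomorphism $J_\alpha\rightarrow J_\beta$ over
$\Q$ induces an $R_Q$-linear map $H_\alpha\rightarrow H_\beta$.
\item[(c)] The kernel of $\rho_Q:R_Q[G_\Q]\rightarrow{\rm End}(R_Q^2)$ kills $H_\alpha$.
\end{itemize}

The map in (c) is onto, by Burnside's theorem and Nakayama's lemma. So $H_\alpha$ is a
module over the matrix ring ${\rm End}(R_Q^2)$, with $g\in G_\Q$ acting as $\rho_Q(g)$. In
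particular all composition factors of the $k[G_\Q]$-module $H_\alpha/pH_\alpha$ are
isomorphic to $\rhobar$.

Finally, the Atkin--Lehner involutions $w_q$, $q\in\alpha$, commute with each other. Put
$$M_\alpha=\{h\in H_\alpha: w_qh=-s_qh\ \text{ for all }q\in\alpha\}.$$
This is the $R_Q$-linear direct summand of $H_\alpha$ cut out by the idempotent
$e_\alpha=\prod_{q\in\alpha}\frac12(1-s_qw_q)$. Note that $M_\emptyset=H_\emptyset$.

\subsection{Isomorphisms between deformation rings and Hecke rings}

\begin{definition}
The set $Q$ is {\bf auxiliary} if $W\rightarrow R_Q^\Qnew$ is surjective.
\end{definition}

In [K] this map is required to be bijective, so the auxiliary sets of [K] are auxiliary in
our sense.

\begin{theorem}[Ramakrishna]\label{aux}
Every finite set of special primes is contained in an auxiliary set.
\end{theorem}

We include a proof in Section 4. By a complete intersection we mean a finite flat
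$W$-algebra of the form $W[[Y_1,\dots,Y_n]]/(g_1,\dots,g_n)$.

\begin{theorem}\label{main}
For every finite set $Q$ of special primes, $R_Q\rightarrow\T_Q$ is an isomorphism of
complete intersections, and $M_Q$ is a non-zero free $R_Q$-module.
\end{theorem}

Theorem 2 of [K] is contained in the case where $Q$ is auxiliary, and in that case the
proof does not use Theorem \ref{aux}. Taking $Q$ empty gives Corollary 2 of [K]:

\begin{cor}
The map $R_\emptyset\rightarrow\T_\emptyset$ is an isomorphism of complete intersections.
\end{cor}

\section{Proof of Theorem \ref{main}}

\subsection{Some commutative algebra}

Let $R$ be a commutative ring, and let $x,y\in R$ satisfy $xy=0$. For an $R$-module $V$,
write $V[x]$ for the kernel of $x$ on $V$. We call the pair $(x,y)$ {\bf exact on} $V$ if
$$V[x]=yV\quad\text{and}\quad V[y]=xV,$$
that is, if the periodic complex
$\cdots\rightarrow V\xrightarrow{x}V\xrightarrow{y}V\rightarrow\cdots$ is acyclic. By the
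long exact homology sequence, a pair that is exact on two terms of a short exact sequence
is exact on the third.

\begin{lemma}\label{swap}
Let $x_i,y_i\in R$ satisfy $x_iy_i=0$ for $1\leq i\leq n$, and let $M$ be an $R$-module.
For disjoint subsets $\alpha,\beta$ of $\{1,\dots,n\}$ put
$$M(\alpha,\beta)=M\Big/\Big(\sum_{j\in\alpha}y_jM+\sum_{j\in\beta}x_jM\Big).$$
Suppose that $(x_i,y_i)$ is exact on $M(\emptyset,\beta)$ for all $\beta$ and all
$i\notin\beta$. Then $(x_i,y_i)$ is exact on $M(\alpha,\beta)$ for all disjoint
$\alpha,\beta$ and all $i\notin\alpha\cup\beta$.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$, for all $\beta$ and $i$ at once. Choose $j\in\alpha$ and
put $V=M(\alpha\setminus\{j\},\beta)$. By induction $(x_j,y_j)$ is exact on $V$, so
$$0\rightarrow V/x_jV\xrightarrow{\ y_j\ }V\rightarrow V/y_jV\rightarrow0$$
is exact. The first term is $M(\alpha\setminus\{j\},\beta\cup\{j\})$. So, again by
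induction, $(x_i,y_i)$ is exact on the first two terms. It is therefore exact on the third,
which is $M(\alpha,\beta)$.
\end{proof}

\begin{lemma}[cf.\ {[Bo]}]\label{lift}
Let $C$ be a Noetherian local ring, and let $x,y\in C$ satisfy $xy=0$, with $y$ a non-unit.
Let $V$ be a finitely generated $C$-module with $V[y]=xV$. If $V/yV$ is free over $C/(y)$,
then $V$ is free over $C$.
\end{lemma}

\begin{proof}
Lifting a basis of $V/yV$ gives a surjection $F\rightarrow V$, with $F$ finite free, whose
kernel $K$ lies in $yF$. Take an element $yf$ of $K$. The image of $f$ lies in $V[y]=xV$, so
$f\in xF+K$, and hence $yf\in yK$. Thus $K=yK$, and $K=0$ by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{criterion}
Let $R$ be a complete Noetherian local $W$-algebra with residue field $k$, and let
$M\neq0$ be an $R$-module that is finite free over $W$. Let $x_i,y_i$ $(1\leq i\leq n)$ be
non-units of $R$ with $x_iy_i=0$. Assume that:
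\begin{itemize}
\item[\rm(i)] $W\rightarrow R/(y_1,\dots,y_n)$ is surjective;
\item[\rm(ii)] $(x_i,y_i)$ is exact on $M/\sum_{j\in\beta}x_jM$ for all
$\beta\subset\{1,\dots,n\}$ and all $i\notin\beta$.
\end{itemize}
Then $M$ is free over $R$, the ring $R$ is finite flat over $W$, and
$$R\simeq W[[Y_1,\dots,Y_n]]/(Y_1f_1,\dots,Y_nf_n),$$
with $Y_i$ mapping to $y_i$ and $f_i$ mapping to $x_i$.
\end{theorem}

\begin{proof}
By (i), $Y_i\mapsto y_i$ defines a surjection $W[[Y_1,\dots,Y_n]]\rightarrow R$. Lift $x_i$
to a power series $f_i$, and put $C=W[[Y_1,\dots,Y_n]]/(Y_1f_1,\dots,Y_nf_n)$. Then $C$
surjects onto $R$, and we regard $M$ as a $C$-module. For $0\leq j\leq n$ put
$$C_j=C/(Y_1,\dots,Y_j),\qquad V_j=M/(y_1,\dots,y_j)M.$$
By Lemma \ref{swap}, the pair $(x_j,y_j)$ is exact on $V_{j-1}$.

One half of this exactness says that $x_j$ embeds $V_j=V_{j-1}/y_jV_{j-1}$ in $V_{j-1}$.
So $V_n$ embeds in $V_0=M$, and is therefore free over $C_n=W$.

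The other half lets us apply Lemma \ref{lift} to $C_{j-1}$, $V_{j-1}$ and $(f_j,Y_j)$, for
$j=n,\dots,1$ in turn. It follows that $M$ is free over $C$. As $M\neq0$, the surjection
$C\rightarrow R$ is injective, and $C$ is finite flat over $W$ because $M$ is.
\end{proof}

\subsection{Results of Ihara and Ribet}

Fix $q\in\alpha\subset Q$ and put $\alpha'=\alpha\setminus\{q\}$. Let $L$ be the level of
$J_{\alpha'}$, and let $d:X_0(Lq)\rightarrow X_0(L)$ be the map that forgets the subgroup
of order $q$. The second degeneracy map is $d\circ w_q$. Both commute with the $w_{q'}$ for
$q'\in\alpha'$, and on $J_0(L)$ we have
$$d_*d^*=q+1,\qquad d_*w_qd^*=T_q.$$
We quote two results.

\medskip
\noindent{\bf Ihara's lemma} ([Ri2, Theorems 4.1 and 4.3]). {\it The kernel of
$$(d^*,w_qd^*):J_0(L)^2\rightarrow J_0(Lq)$$
is an antidiagonal copy of the Shimura subgroup of $J_0(L)$. In particular it is finite,
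and $G_\Q$ acts on it through an abelian quotient.}

\medskip
\noindent{\bf Component groups} ([G, Section 11], [Ri, Theorem 3.12]). {\it The torsion
submodule of $\Ta(J_0(Lq))/(\tau_q-1)$ is Hecke-equivariantly isomorphic to the $p$-part
$\Phi$ of the component group of $J_0(Lq)$ at $q$. For primes $r\nmid Lq$, the operator
$T_r$ acts on $\Phi$ as $r+1$.}

\medskip
For $p\geq5$ the last assertion has a short proof, valid for all $q$. Let $\Lambda$ be the
free $\Z_p$-module on the supersingular points of $X_0(Lq)$ mod $q$, and let $\Lambda^0$ be
its degree zero part. Then $\Phi$ is the cokernel of
$\Lambda^0\rightarrow{\rm Hom}(\Lambda^0,\Z_p)$ for a diagonal pairing on $\Lambda$ whose
entries divide 12 [Ri, Sections 2 and 3]. That pairing is perfect on $\Lambda$. So $\Phi$ is
a quotient of $\Lambda/\Lambda^0$, on which $T_r$ acts by its degree.

\begin{theorem}\label{exact}
There is an isomorphism of $R_Q$-modules $M_\alpha/x_qM_\alpha\simeq M_{\alpha'}$, and the
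pair $(x_q,y_q)$ is exact on $M_\alpha$.
\end{theorem}

\begin{proof}
Write $x,y,s,w$ for $x_q,y_q,s_q,w_q$, and $H,M,H',M'$ for
$H_\alpha,M_\alpha,H_{\alpha'},M_{\alpha'}$. Call a submodule saturated if the quotient is
$W$-torsion-free. By (b) we have $R_Q$-linear maps
$$\iota=(w-s)d^*:M'\rightarrow M,\qquad \pi=d_*:M\rightarrow M',$$
and by (a) their composite is $\pi\iota=T_q-s(q+1)=y$.

\smallskip
{\it Step 1: $\iota$ is injective with saturated image, and $\pi$ is surjective.} All
composition factors of $H'/pH'$ are $\rhobar$, on which $G_\Q$ does not act through an
abelian quotient. So Ihara's lemma shows that $(d^*,wd^*):H'^2\rightarrow H$ is injective
mod $p$. Since $\iota(m)$ is the image of $(-sm,m)$, and $M'$ is a summand of $H'$, the map
$\iota$ is injective mod $p$. This proves the first claim.

The Weil pairings are perfect on $H$ and $H'$, because the $T_r$ are self-adjoint. So the
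transpose $(d_*,d_*w):H\rightarrow H'^2$ is surjective. Given $m\in M'$, choose $h\in H$
mapping to $(m,-sm)$. Then $\pi(e_\alpha h)=e_{\alpha'}m=m$.

\smallskip
{\it Step 2: $xM$ is saturated.} As $\rhobar$ is irreducible, there is a prime
$r\notin S\cup Q$ with $T_r-(r+1)\notin\m$. The result on component groups then shows that
$H/(\tau_q-1)H$ is torsion-free.

Let $E_{ij}\in{\rm End}(R_Q^2)$ be the matrix units for the basis of Proposition
\ref{local}. They act on $H$ by (c). We have $H=E_{11}H\oplus E_{22}H$, and the two summands
are isomorphic $R_Q$-modules. Also
$$(\tau_q-1)H=xE_{12}H=xE_{11}H.$$
Hence $E_{11}H/xE_{11}H$ is torsion-free. So is $H/xH$, which is two copies of it, and so is
the direct summand $M/xM$ of $H/xH$.

\smallskip
{\it Step 3: conclusion.} By (a), $x$ acts semisimply on $H[1/p]$, and its kernel is the
$q$-old part. By Atkin--Lehner theory this part is spanned by $d^*H'$ and $wd^*H'$. Applying
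$e_\alpha$, we see that the kernel of $x$ on $M[1/p]$ is spanned by $\iota M'$. Since
$\iota M'$ is saturated,
\begin{equation}\label{old}
M[x]=\iota M'.
\end{equation}
Next, $xM\subset\ker\pi$ because $x$ kills $M'$. Both modules have rank
${\rm rank}\,M-{\rm rank}\,M'$, by (\ref{old}) and Step 1. Since $xM$ is saturated,
\begin{equation}\label{new}
xM=\ker\pi.
\end{equation}
Thus $\pi$ induces an isomorphism $M/xM\simeq M'$.

Finally, $\iota\pi=y$ on $M$. Indeed both sides vanish on $xM$, they agree on
$\iota M'=M[x]$ because $\pi\iota=y$, and these two submodules span $M[1/p]$. As $\iota$ is
injective and $\pi$ is surjective, (\ref{old}) and (\ref{new}) give
$$M[y]=\ker\pi=xM,\qquad yM=\iota M'=M[x].$$
\end{proof}

\subsection{End of proof}

Suppose first that $Q$ is auxiliary. Repeated use of Theorem \ref{exact} gives, for every
$\beta\subset Q$,
\begin{equation}\label{lower}
M_Q\Big/\sum_{q\in\beta}x_qM_Q\ \simeq\ M_{Q\setminus\beta},
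\end{equation}
and shows that $(x_q,y_q)$ is exact on this module for $q\in Q\setminus\beta$. Taking
$\beta=Q$ shows that $M_Q\neq0$, since $M_\emptyset\neq0$. By Proposition \ref{local}, the
ring $R_Q/(y_q:q\in Q)=R_Q^\Qnew$ is a quotient of $W$.

Theorem \ref{criterion} therefore applies. It shows that $M_Q$ is free over $R_Q$, and that
$$R_Q\simeq W[[Y_q:q\in Q]]/(Y_qf_q:q\in Q)$$
is a complete intersection. The action of $R_Q$ on $M_Q$ is faithful and factors through the
surjection $R_Q\rightarrow\T_Q$, so this surjection is an isomorphism. This proves Theorem
\ref{main} for auxiliary sets, and with it Theorem 2 of [K].

Now let $\alpha$ be any finite set of special primes. By Theorem \ref{aux} it lies in an
auxiliary set $Q$. Put $\beta=Q\setminus\alpha$. Proposition \ref{local} gives
$$R_\alpha=R_Q/(x_q:q\in\beta)\simeq
W[[Y_q:q\in Q]]\big/\big(Y_qf_q\ (q\in\alpha),\ f_q\ (q\in\beta)\big),$$
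a presentation with as many relations as variables. By (\ref{lower}), $M_\alpha$ is a
non-zero free $R_\alpha$-module. Hence $R_\alpha$ is finite flat over $W$, so it is a
complete intersection, and $R_\alpha\rightarrow\T_\alpha$ is an isomorphism as before.
\hfill$\square$

\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item The level raising that [K] takes from [DT] is a by-product. By the proof of Theorem
\ref{criterion}, the element $\prod_{q\in Q}x_q$ embeds the non-zero module
$M_Q/\sum_qy_qM_Q$ in $M_Q$. By (a), some newform occurring in $H_Q$ then has level
divisible by every prime of $Q$.
\item Corollary 1 of [K], on the modularity of lifts with arbitrary extra ramification, is
deduced there from the main theorem by the methods of [W, Chapter 2]. That deduction does
use the numerical criterion, and we do not change it.
\end{itemize}

\section{Auxiliary sets}

We prove Theorem \ref{aux}, following [R], [T] and [KR]. Let $A={\rm Ad}^0(\rhobar)$, and
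let $A^*=A(1)$ be its Tate dual.

\begin{lemma}\label{cheb}
Let $\psi\in H^1(G_\Q,A)$ and $\phi\in H^1(G_\Q,A^*)$ be non-zero. There are infinitely many
special primes $q$ at which both classes are unramified and have non-zero restriction to
$G_q$.
\end{lemma}

\begin{proof}
Let $G$ be the image of $\rhobar$. We have $N>1$, since $H_\emptyset\neq0$ and $X_0(1)$ has
genus zero. The image of inertia at a prime dividing $N$ has order divisible by $p$. By
Dickson's theorem [DDT, Theorem 2.47], after conjugation over $\overline k$ the projective
image of $G$ is $PSL_2(k_0)$ or $PGL_2(k_0)$ for a finite field $k_0$. So
$G\subset\overline k^\times GL_2(k_0)$, and $G$ has commutator subgroup $SL_2(k_0)$, of index
prime to $p$.

It follows that $A$ and $A^*$ are absolutely irreducible $G$-modules. Also
$H^1(G,A)=H^1(G,A^*)=0$, because $H^1(SL_2(k_0),\mathfrak{sl}_2(k_0))=0$ for $p>5$ [DDT,
Lemma 2.48].

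Take $h\in G$ whose determinant generates ${\bf F}_p^\times$. Writing $h=zh_0$ with $z$ a
scalar and $h_0\in GL_2(k_0)$, we get $z^2\in k_0$, so $h^2\in GL_2(k_0)$. Its determinant
$\lambda$ is not $\pm1$, as $p>5$. Thus $G$ contains the element
$g={\rm diag}(\lambda,1)$ of $h^2SL_2(k_0)$. A prime outside $S$ with Frobenius $g$ is
special. The eigenvalues of $g$ are $\lambda,1,\lambda^{-1}$ on $A$ and
$\lambda^2,\lambda,1$ on $A^*$, so $A/(g-1)A$ and $A^*/(g-1)A^*$ are non-zero.

Let $\Gamma=\ker\rhobar$, and fix $\gamma_0\in G_\Q$ above $g$. By inflation--restriction,
$\psi|_\Gamma$ is a non-zero equivariant homomorphism, so its image spans $A$. For
$\gamma\in\Gamma$ we have $\psi(\gamma\gamma_0)=\psi(\gamma)+\psi(\gamma_0)$. Hence the set
of $\gamma\in\Gamma$ with $\psi(\gamma\gamma_0)\in(g-1)A$ is empty or is a coset of an open
subgroup of index at least $p$. The same holds for $\phi$. As $p>2$, some $\gamma$ lies in
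neither set.

By Chebotarev's theorem, infinitely many primes have Frobenius $\gamma\gamma_0$ in a finite
quotient of $G_\Q$ through which $\rhobar$, $\psi$ and $\phi$ factor. These primes are as
required, since $H^1_{\rm nr}(G_q,V)=V/(\Frob_q-1)V$ for an unramified module $V$.
\end{proof}

The tangent space of $R_Q^\Qnew/p$ is the Selmer group $\Sel_Q\subset H^1(G_\Q,A)$ defined by
the following local conditions ${\cal N}_v$ (see [DDT, Section 2.7]). So $Q$ is auxiliary if
and only if $\Sel_Q=0$. We write $h^0_v=\dim H^0(G_v,A)$.
\begin{itemize}
\item At a prime $v\notin Q\cup\{p\}$, ${\cal N}_v=H^1_{\rm nr}(G_v,A)$, of dimension
$h^0_v$.
\item At $p$, ${\cal N}_p$ is the space of finite classes if $\rhobar$ is finite, and of
ordinary classes otherwise. Its dimension is at most $h^0_p+1$ ([W, Proposition 1.9], [DDT,
Section 2.4]).
\item At infinity, ${\cal N}_\infty=0$ and $h^0_\infty=1$.
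\item At $q\in Q$, ${\cal N}_q$ is the line spanned by the cocycle $\sigma_q\mapsto0$,
$\tau_q\mapsto E_{12}$, by the formulas of Proposition \ref{local} with $u=1$. It meets
$H^1_{\rm nr}(G_q,A)$ trivially, and $h^0_q=1$.
\end{itemize}
Let $\Sel_Q^*\subset H^1(G_\Q,A^*)$ be defined by the annihilators of the ${\cal N}_v$ under
local duality. Neither $A$ nor $A^*$ has non-zero $G_\Q$-invariants, so the Greenberg--Wiles
formula ([W, Proposition 1.6], [DDT, Section 2.3]) gives
$$\dim\Sel_Q-\dim\Sel_Q^*=\sum_v(\dim{\cal N}_v-h^0_v)\leq0.$$

Suppose that $\Sel_Q$ contains a class $\psi\neq0$. Then $\Sel_Q^*$ contains a class
$\phi\neq0$. Choose $q\notin Q$ by Lemma \ref{cheb}, and let $\xi\in\Sel_{Q\cup\{q\}}$. The
local pairings $\langle\xi_v,\phi_v\rangle$ vanish for $v\neq q$, so by global reciprocity
$\langle\xi_q,\phi_q\rangle=0$ too. The class $\phi_q$ spans the line
$H^1_{\rm nr}(G_q,A^*)$, whose annihilator is $H^1_{\rm nr}(G_q,A)$. Hence $\xi_q$ lies in
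${\cal N}_q\cap H^1_{\rm nr}(G_q,A)=0$.

Thus $\Sel_{Q\cup\{q\}}$ is contained in $\Sel_Q$ and does not contain $\psi$. After
finitely many such steps the Selmer group is zero, which proves Theorem \ref{aux}.
\hfill$\square$

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

[Bo] Boyer, P., {\it Ihara's lemma and integral modularity lifting in higher rank},
preprint, arXiv:2304.11351 (the version bearing this title).

[Br] Brochard, S., {\it Proof of de Smit's conjecture: a freeness criterion}, Compositio
Math. 153 (2017), 2310--2317.

[Ca] Carayol, H., {\it Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans
un anneau local complet}, Contemp. Math. 165 (1994), 213--237.

[D] Diamond, F., {\it The Taylor--Wiles construction and multiplicity one}, Invent. Math.
128 (1997), 379--391.

[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's last theorem}, Current Developments
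in Mathematics 1995, International Press, 1--154.

[DG] Dibaei, M. T., Gheibi, M., {\it Sequence of exact zero-divisors}, arXiv:1112.2353.

[DT] Diamond, F., Taylor, R., {\it Lifting modular mod $l$ representations}, Duke Math. J.
74 (1994), 253--269.

[FKR] Fakhruddin, N., Khare, C., Ramakrishna, R., {\it Quantitative level lowering for
Galois representations}, arXiv:1910.07319.

[G] Grothendieck, A., {\it Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX,
Lecture Notes in Math. 288, Springer, 1972.

[HS] Henriques, I. B., \c{S}ega, L. M., {\it Free resolutions over short Gorenstein local
rings}, Math. Z. 267 (2011), 645--663.

[K] Khare, C., {\it On isomorphisms between deformation rings and Hecke rings}, Invent.
Math. 154 (2003), 199--222; arXiv:math/0211005.

[KR] Khare, C., Ramakrishna, R., {\it Finiteness of Selmer groups and deformation rings},
Invent. Math. 154 (2003), 179--198.

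[MS] Manning, J., Shotton, J., {\it Ihara's lemma for Shimura curves over totally real
fields via patching}, Math. Ann. 379 (2021), 187--234.

[R] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of Serre and
Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

[Ri] Ribet, K., {\it On modular representations of ${\rm Gal}(\overline\Q/\Q)$ arising from
modular forms}, Invent. Math. 100 (1990), 431--476.

[Ri1] Ribet, K., {\it Report on mod $\ell$ representations of ${\rm Gal}(\overline\Q/\Q)$},
Proc. Sympos. Pure Math. 55, Part 2 (1994), 639--676.

[Ri2] Ribet, K., {\it Congruence relations between modular forms}, Proc. International
Congress of Mathematicians (Warsaw, 1983), 503--514.

[RT] Ribet, K., Takahashi, S., {\it Parametrizations of elliptic curves by Shimura curves
and by classical modular curves}, Proc. Nat. Acad. Sci. U.S.A. 94 (1997), 11110--11114.

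[T] Taylor, R., {\it On icosahedral Artin representations, II}, Amer. J. Math. 125 (2003),
549--566.

[TW] Taylor, R., Wiles, A., {\it Ring-theoretic properties of certain Hecke algebras}, Ann.
of Math. 141 (1995), 553--572.

[W] Wiles, A., {\it Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141
(1995), 443--551.

\endgroup

\end{document}
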